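\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{The Newton polytope of chromatic symmetric functions of (claw, net)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matherne, Morales, and Selover proved that the coloring weights of the incomparability graph of a (3+1)-free poset are the lattice points of a permutahedron. We determine the coloring weights of every connected graph with no induced claw or net, and deduce that its chromatic symmetric function has saturated Newton polytope. If the independence number is at least four, and also for all proper circular-arc graphs, the weights are the lattice points of an explicit permutahedron with rational vertices. An integral permutahedron occurs for all perfect graphs with no induced claw, net, or sun. Saturation can fail if any one of our three hypotheses is dropped. In particular, we give a claw-free counterexample to a conjecture of Monical, answering a question of Matherne and Morales.
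\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $G$ be a graph with $n$ vertices. The \emph{weight} of a proper coloring $f\colon V(G)\to\{1,\dots,k\}$ is the vector $(|f^{-1}(1)|,\dots,|f^{-1}(k)|)$. These vectors form the support of Stanley's chromatic symmetric function $X_G(x_1,\dots,x_k)$ \cite{St95}. A polynomial has \emph{saturated Newton polytope}, or is \emph{SNP}, if every lattice point in the convex hull of its support belongs to the support \cite{MTY}. Monical conjectured that Schur positivity of $X_G$ forces this property.

\begin{theorem}[{Matherne--Morales--Selover \cite[Theorem 5.8]{MMS}}]\label{thm:MMS}
If $G$ is the incomparability graph of a (3+1)-free poset, then $X_G(x_1,\dots,x_k)$ is SNP and its Newton polytope is a permutahedron.
\end{theorem}

The proof finds a coloring whose weight dominates all others; for indifference graphs this step is also due to Chow \cite{Chow}. We know of no later extension of Theorem~\ref{thm:MMS}. In the negative direction, Matherne and Morales \cite{MM} recently disproved Monical's conjecture with a graph containing claws, and asked whether a claw-free counterexample exists.

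The \emph{claw} is $K_{1,3}$. The \emph{net} is a triangle with a pendant vertex attached to each corner, and the \emph{sun} is the complement of the net. The graphs in Theorem~\ref{thm:MMS} are perfect and have none of these three as an induced subgraph. A natural larger class is that of \emph{(claw, net)-free} graphs: Foley, Ho\`ang, and Merkel \cite{FHM} conjectured that these are exactly the graphs all of whose induced subgraphs are $e$-positive. The class contains the proper circular-arc graphs, whose $e$-positivity was recently proved by Vailaya \cite{Vai}. In this generality a dominant coloring need not exist, as the sun shows \cite[Example 7.5]{MMS}.

\subsection{Main results}

For a weakly decreasing sequence $\lambda$, padded with zeros, write $\lambda[j]=\lambda_1+\dots+\lambda_j$. Let $\alpha_j(G)$ be the largest number of vertices in a $j$-colorable induced subgraph of $G$, so that $\alpha(G)=\alpha_1(G)$ is the independence number. Define $\nu(G)$ by the linear relaxation
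\begin{equation}\label{eq:nu}
\nu(G)[j]=\max\Big\{\sum_{v}x_v \;\Big|\; x\in[0,1]^{V(G)},\ \sum_{v\in K}x_v\le j\text{ for every clique }K\Big\}.
\end{equation}
The right side is concave in $j$, vanishes at $j=0$, and equals $n$ for large $j$. So $\nu(G)$ is a partition of $n$ into rational parts. Clearly $\alpha_j(G)\le\nu(G)[j]$. We write $\cP^{(k)}_\nu\subset\mathbb{R}^k$ for the permutahedron of $\nu$ (see Section~\ref{sec:background}).

\begin{theorem}\label{thm:main}
Let $G$ be a graph with $n$ vertices, and let $k\geq1$.
\begin{enumerate}
\item If $G$ is connected and (claw, net)-free, then $\gamma\in\N^k$ is a weight of $G$ if and only if
\[
\gamma_1+\dots+\gamma_k=n\qquad\text{and}\qquad \sum_{i\in J}\gamma_i\le\alpha_{|J|}(G)\quad\text{for all }J\subseteq\{1,\dots,k\}.
\]
In particular, $X_G(x_1,\dots,x_k)$ is SNP.
\item If $G$ is a proper circular-arc graph, or is connected and (claw, net)-free with $\alpha(G)\ge4$, then the support of $X_G(x_1,\dots,x_k)$ is $\cP^{(k)}_{\nu(G)}\cap\Z^k$.
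\item If $G$ is perfect and (claw, net, sun)-free, then $X_G(x_1,\dots,x_k)$ is SNP and its Newton polytope is the integral permutahedron $\cP^{(k)}_{\lambda}$, where $\lambda[j]=\alpha_j(G)$.
\end{enumerate}
\end{theorem}

Part (3) contains Theorem~\ref{thm:MMS}. Parts (1) and (2) also cover imperfect graphs and graphs with several maximal weights. Inequalities of the kind in (1) go back to work of Folkman and Fulkerson on edge colorings \cite{FF}. For proper circular-arc graphs, the chromatic number was found in \cite{OBB} and large $j$-colorable subgraphs were treated in \cite{Gij}; here the sizes of all color classes are prescribed at once.

The core of the proof is the circular case. We unroll the circle and run the bounce path coloring of \cite{MMS} on the whole line. Its color classes have rational densities, and we show that every integer partition dominated by these densities is realized on the circle. This statement was suggested by Mazur's inequality and by He's comparison of the Bruhat order on affine Weyl groups with the dominance order on Newton points \cite{He}. Our argument is elementary and does not use those results.

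\subsection{Applications and examples}

The claw itself is connected, net-free, and not SNP. The other two hypotheses of Theorem~\ref{thm:main}(1) are needed as well.

\begin{theorem}\label{thm:counter}
There is a (claw, net)-free graph $H$ with $44$ vertices such that $X_H$ is $e$-positive and $X_H(x_1,\dots,x_8)$ is not SNP. There is also a connected claw-free graph with the same weights as $H$.
\end{theorem}

Since $e$-positivity implies Schur positivity, $H$ answers the question of \cite{MM}. We also show that every claw-free graph with $\alpha(G)\le5$ is SNP (Proposition~\ref{prop:five}), and we extend the polynomial-time test of \cite{MMS} for nonvanishing of coefficients (Corollary~\ref{cor:P}).

\subsection{Outline}

Section~\ref{sec:background} fixes notation. Sections~\ref{sec:three} and~\ref{sec:circ} treat graphs with $\alpha(G)\le3$ and proper circular-arc graphs. Section~\ref{sec:general} reduces the general case to these two. Section~\ref{sec:further} contains the counterexamples and some open questions.

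\section{Background}\label{sec:background}

\subsection{Partitions and permutahedra}

For partitions of $n$ with real parts, $\lambda\preceq\mu$ means that $\lambda[j]\le\mu[j]$ for all $j$. Let $\cP^{(k)}_\nu$ be the set of $x\in\mathbb{R}_{\ge0}^k$ with coordinate sum $n$ whose decreasing rearrangement is $\preceq\nu$. By Rado's theorem \cite{Rado}, this is the convex hull of the permutations of $(\nu_1,\dots,\nu_k)$ if $\nu$ has at most $k$ nonzero parts; otherwise it is empty. A polynomial whose support is the set of lattice points of a convex set is SNP.

The set of weights is closed under permuting coordinates, so we usually sort weights into partitions. A weight is \emph{dominant} if it dominates every weight.

\begin{proposition}[{Stanley \cite[Proposition 1.6]{St98}}]\label{prop:nice}
If $\lambda$ is a weight of a claw-free graph, then so is every integer partition $\mu\preceq\lambda$.
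\end{proposition}

\subsection{Graphs}

A \emph{hole} is an induced cycle of length at least four. A set of vertices is \emph{dominating} if every other vertex has a neighbor in it. We write $\omega(G)$ for the clique number. The strong perfect graph theorem \cite{CRST} says that a graph is perfect if and only if neither it nor its complement has an odd hole.

A \emph{proper circular-arc graph} is the intersection graph of a family of arcs of a circle, no one containing another. We may take the arcs to be closed, with distinct endpoints, and different from the whole circle. The graph is \emph{proper Helly} if the family can be chosen so that, in addition, any pairwise intersecting arcs have a common point. Let $W_\ell$ and $C_\ell^*$ be the cycle $C_\ell$ together with one vertex adjacent to all and to none of its vertices, respectively.

\begin{theorem}[{\cite{Tuc,LSS}; see \cite[Section 2]{Cao}}]\label{thm:phca}
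A graph is a proper Helly circular-arc graph if and only if it has no induced claw, net, sun, $W_4$, $W_5$, $\overline{C_6}$, or $C_\ell^*$ with $\ell\ge4$. A proper Helly family of arcs can then be found in linear time.
\end{theorem}

\section{Chromatic symmetric functions of graphs with independence number at most three}\label{sec:three}

\begin{proposition}\label{prop:three}
Let $G$ be claw-free with $\alpha(G)\le3$. Every integer partition $\kappa$ of $n$ with $\kappa[j]\le\alpha_j(G)$ for all $j$ is a weight of $G$.
\end{proposition}

\begin{proof}
The parts of $\kappa$ are at most $3$. Let $j_m$ be the number of parts that are at least $m$. Choose a weight $\lambda$ with $\lambda[j_2]=\alpha_{j_2}(G)\ge\kappa[j_2]$. If $\lambda[j_3]<3j_3$, then $\lambda_{j_3}\le2$ and so $\lambda[j_2]<3j_3+2(j_2-j_3)=\kappa[j_2]$, a contradiction. Hence $\lambda[j]\ge\kappa[j]$ for $j=j_3$ and $j=j_2$, and by concavity for all $j\le j_2$. For $j\ge j_2$ we have $\lambda[j]\ge\min(n,\lambda[j_2]+j-j_2)\ge\kappa[j]$. Now apply Proposition~\ref{prop:nice}.
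\end{proof}

If a partition $\lambda$ of $n$ has $m$ parts, all at most $3$, and $t$ of them equal $3$, then
\begin{equation}\label{eq:small}
\lambda[j]=\min(3j,\ 2j+t,\ n-m+j,\ n).
\end{equation}
So $\lambda$ rises in dominance order when $t$ increases or $m$ decreases.

\begin{proposition}\label{prop:perfect3}
A perfect (claw, sun)-free graph $G$ with $\alpha(G)\le3$ has a dominant weight.
\end{proposition}

\begin{proof}
Let $\omega=\omega(G)$, and let $\tau$ be the largest number of disjoint independent triples. By \eqref{eq:small}, it suffices to find a coloring with $\omega$ classes of which $\tau$ are triples. Let $G$ be a smallest graph for which none exists. Then $\tau\ge1$, since $G$ is perfect.

Remove one of $\tau$ disjoint triples, color the rest using minimality, and restore the triple. This gives a coloring with $\tau$ triples and exactly $\omega+1$ classes. For each of its classes $S$, the graph $G-S$ has a clique $K_S$ of size $\omega$; otherwise, coloring $G-S$ using minimality and restoring $S$ would give the desired coloring. Note that $K_S$ meets every class other than $S$ exactly once.

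If $c$ of the classes are singletons, then $n=2(\omega+1)+\tau-c$. An $\omega$-coloring has at most $\tau-1$ triples, so $n\le2\omega+\tau-1$. Thus $c\ge3$. Take three singleton classes $u,v,w$, with cliques $K_u,K_v,K_w$. The vertices $u,v,w$ are pairwise adjacent, since $v,w\in K_u$ and so on.

We claim that every class has a vertex lying in at least two of $K_u,K_v,K_w$. This is clear for classes of size at most two. Suppose that a triple consists of distinct vertices $t_u\in K_u$, $t_v\in K_v$, $t_w\in K_w$. Then $u$ is adjacent to $t_v$ and $t_w$, and hence not to $t_u$, as $G$ is claw-free. The same holds symmetrically for $v$ and $w$, so these six vertices induce a sun. This proves the claim.

Choose such a vertex in each class. Any two of the chosen vertices lie together in one of the three cliques. So they form a clique of size $\omega+1$, a contradiction.
\end{proof}

\section{Chromatic symmetric functions of proper circular-arc graphs}\label{sec:circ}

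Fix a family of arcs representing a proper circular-arc graph $G$ with $n$ vertices. We will associate to it a partition $\beta$ of $n$ into rational parts, the \emph{bounce partition}, and prove the following.

\begin{theorem}\label{thm:circ}
For an integer partition $\lambda$ of $n$, the following are equivalent: \textup{(i)} $\lambda$ is a weight of $G$; \textup{(ii)} $\lambda\preceq\nu(G)$; \textup{(iii)} $\lambda\preceq\beta$.
\end{theorem}

\subsection{Bounce paths on the line}

Lift the arcs to intervals $I_t$, $t\in\Z$, of the real line, numbered in order of their left endpoints. The right endpoints then come in the same order, and the vertices of $G$ are the residues modulo $n$. Write $t\ll u$ if $I_t$ lies entirely to the left of $I_u$. This partial order is invariant under translation by $n$, and it satisfies
\begin{equation}\label{eq:order}
t\ll t+n,\qquad\qquad t'\le t\ll u\le u'\ \Longrightarrow\ t'\ll u'.
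\end{equation}
The words chain, antichain, and width (the largest size of an antichain) refer to $\ll$; the words least, consecutive, and between refer to $<$. By \eqref{eq:order}, an antichain remains an antichain when we add integers lying between two of its elements.

A set $X\subseteq\Z$ is \emph{periodic} if $X+n=X$. The periodic set \emph{generated} by some integers is the union of their residue classes. Independent sets of $G$ correspond to periodic chains. The \emph{density} of $X$ is $d(X)=\limsup_N|X\cap[0,Nn)|/N$; for a periodic set, this is its number of residues.

Let $V$ be a nonempty periodic set. For $t\in V$, let $\sigma(t)$ be the least $u\in V$ with $t\ll u$. The map $\sigma$ is weakly increasing and induces a map on the finite set of residues of $V$. Let $R_1$ be the periodic set of those $t$ whose residue lies on a cycle of this map, and put $q_1=d(R_1)$. Then $\sigma$ is an increasing bijection of $R_1$, so it shifts $R_1$ by some number $p_1$ of places. We have $1\le p_1\le q_1$, because $t<\sigma(t)\le t+n$. Thus $R_1$ is the union of $p_1$ orbits of $\sigma$, each a chain of density $q_1/p_1$.

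Repeat the construction with $V\setminus R_1$ in place of $V$ to get $R_2,p_2,q_2$, and so on until $V$ is exhausted. List the orbits as $C_1,C_2,\dots$, beginning with those in $R_1$, then those in $R_2$, and so on. Put
\[
\beta(V)=(d(C_1),d(C_2),\dots),\qquad \beta(\varnothing)=(0,0,\dots),\qquad \beta=\beta(\Z).
\]

\begin{example}\label{ex:sun}
Let $n=6$, with $I_t=[t,t+2.1]$ for even $t$ and $I_t=[t,t+1.2]$ for odd $t$. Then $G$ is the sun. Here $R_1$ consists of the odd integers, with $(p_1,q_1)=(1,3)$, and $R_2$ of the even integers, with $(p_2,q_2)=(2,3)$. So $\beta=(3,\frac32,\frac32)$. The maximal integer partitions below $\beta$ are $(3,1,1,1)$ and $(2,2,2)$.
\end{example}

\subsection{The bounce partition dominates}

\begin{lemma}\label{lem:dominate}
The sequence $\beta(V)$ is weakly decreasing. Every $X\subseteq V$ of width at most $j$ satisfies $d(X)\le\beta(V)[j]$.
\end{lemma}

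\begin{proof}
Let $U_l=V\setminus(C_1\cup\dots\cup C_{l-1})$, and list $C_l$ increasingly as $(c_m)_{m\in\Z}$. Then $c_{m+1}$ is the least $u\in U_l$ with $c_m\ll u$. Hence the \emph{blocks} $U_l\cap[c_m,c_{m+1})$ are antichains partitioning $U_l$. The chain $C_{l+1}$ meets each block at most once, so $d(C_{l+1})\le d(C_l)$.

Now let $X\subseteq U_l$ have width at most $j\ge1$. From each block that meets $X$, delete the least element of $X$ in that block. The resulting set $X'$ lies in $U_{l+1}$, and $d(X)\le d(X')+d(C_l)$. Let $Y\subseteq X'$ be a nonempty antichain, and let $x$ be the element deleted from the block containing $\max Y$. Either $Y$ lies in that block or $\min Y<x<\max Y$. In both cases $Y\cup\{x\}$ is an antichain of $X$. So $X'$ has width at most $j-1$. Applying this for $l=1,2,\dots$, we reach the empty set after at most $j$ steps.
\end{proof}

\subsection{Removing a color class}

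We first describe how to thin out one of the sets $R_i$; the construction is the usual mechanical word. Let $A=R_i$, $p=p_i$, and $q=q_i$. List $A$ increasingly as $(a_t)_{t\in\Z}$, with any choice of origin, so that $a_t\ll a_{t+p}$ and $a_{t+q}=a_t+n$. For $1\le e\le p$, let $A^{(e)}$ be generated by those $a_t$ with
\[
1\le t\le q\qquad\text{and}\qquad\fl{et/p}>\fl{e(t-1)/p}.
\]

\begin{lemma}\label{lem:thin}
The set $A^{(e)}$ has density $\fl{eq/p}$. It contains at most $e$ of any $p$ consecutive elements of $A$, and so has width at most $e$. For $1\le t\le q$, it contains $a_t$ if $t\equiv0\pmod p$, and it omits $a_t$ if $e<p$ and $t\equiv1\pmod p$.
\end{lemma}

\begin{proof}
Only the second assertion needs comment. A window of $p$ indices inside $[1,q]$ contributes exactly $e$ elements. Since $p\le q$, any other window consists, modulo $q$, of the last $s$ and the first $p-s$ indices of $[1,q]$ for some $s$. It contributes
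\[
\fl{eq/p}-\fl{e(q-s)/p}+\fl{e(p-s)/p}\le\lceil es/p\rceil+e-\lceil es/p\rceil=e.\qedhere
\]
\end{proof}

The next lemma is the key step. In its main case, the chain $S$ follows an orbit of density less than $\ell$ for part of each period, and an orbit of density greater than $\ell$ for the rest.

\begin{lemma}\label{lem:peel}
Let $V$ be periodic, let $\mu=\beta(V)$, and let $\ell$ be an integer with $1\le\ell\le\mu_1$. There is a periodic chain $S\subseteq V$ of density $\ell$ such that, for all $j\ge1$,
\[
\beta(V\setminus S)[j]\ \ge\ \min\big(\fl{\mu[j]},\ \fl{\mu[j+1]}-\ell\big).
\]
\end{lemma}

\begin{proof}
Let $r$ be the number of parts of $\mu$ greater than $\ell$. By Lemma~\ref{lem:dominate}, it suffices to find $S$ and, for each $j$, a set $X\subseteq V\setminus S$ of width at most $j$ with
\[
d(X)\ge\fl{\mu[j]}\quad\text{if }j<r,\qquad\qquad d(X)\ge\fl{\mu[j+1]}-\ell\quad\text{if }j\ge r.
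\]
If $\mu_{r+1}=\ell$, then $C_{r+1}$ lies in some $R_i$ with $q_i=\ell p_i$, so it is periodic. Take $S=C_{r+1}$, and let $X$ be the union of the first $j$ other orbits (or all of them, if there are fewer).

Now assume that no part equals $\ell$. Then $r=p_1+\dots+p_i$ for some $i\ge1$. Put $A=R_i$, $p=p_i$, and $q=q_i$, so that $q>\ell p$. The set $F=R_1\cup\dots\cup R_{i-1}$ has width at most $r-p$ and integer density $\mu[r-p]$. We will choose $S$ with the following property.
\begin{itemize}
\item[($*$)] $S$ lies in $A\cup R_{i+1}$, and for some choice of origin and some $x\le\ell$, the set $S\cap A$ is generated by $a_1,a_{1+p},\dots,a_{1+(x-1)p}$.
\end{itemize}
This settles all $j<r$. Indeed, if $j\le r-p$, take $X=C_1\cup\dots\cup C_j$. If $j=r-p+e$ with $0<e<p$, take $X=F\cup A^{(e)}$, formed with the origin in ($*$). By Lemma~\ref{lem:thin}, it avoids $S$ and has density $\fl{\mu[j]}$.

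If $V=F\cup A$, let $S$ be generated by $a_1,a_{1+p},\dots,a_{1+(\ell-1)p}$. This is a chain because $\ell p<q$. For $j\ge r$ take $X=V\setminus S$.

Otherwise put $B=R_{i+1}$, $p'=p_{i+1}$, and $q'=q_{i+1}$, so that $q'<\ell p'$. List $B$ increasingly as $(b_t)_{t\in\Z}$.

\smallskip
\emph{Step 1: the chain $S$.} Let $u(t)$ be the largest index with $b_{u(t)}<a_t$. If $u(t+p)\ge u(t)+p'$ for all $t$, then $pq'=u(pq)-u(0)\ge p'q$, contradicting $q'/p'<\ell<q/p$. So we may choose the two origins such that $b_0<a_0<b_1$ and
\begin{equation}\label{eq:cross1}
b_0<a_0\ll a_p<b_{p'}.
\end{equation}
Then $a_q<b_{q'+1}\le b_{\ell p'}$. Hence there is a least integer $y$ with $0\le y\le\ell-1$ and $a_{q-(\ell-y-1)p}<b_{(y+1)p'}$. Put $x=\ell-y$ and $h=q-xp>0$. We have
\begin{equation}\label{eq:cross2}
b_{yp'}<a_h\ll a_{h+p}<b_{(y+1)p'},
\end{equation}
where the first inequality follows from minimality if $y\ge1$, and from $b_0<a_0$ if $y=0$. Since $b_{yp'}<a_q<b_{q'+1}$, we also have $yp'\le q'$. Let $S$ be generated by
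\[
b_{p'},\ b_{2p'},\ \dots,\ b_{yp'},\ \ a_{h+p},\ a_{h+2p},\ \dots,\ a_{h+xp}=a_q.
\]
By \eqref{eq:cross2}, each term of this list is $\ll$ the next. The first term is at least $a_p$ by \eqref{eq:cross1}, so $a_q-n=a_0$ is $\ll$ the first term. Thus $S$ is a periodic chain of density $\ell$, and it satisfies ($*$).

\smallskip
\emph{Step 2: the width of what remains.} For $1\le e\le p'$, form $B^{(e)}$ with the origin just chosen. It contains $b_{p'}$ and all of $S\cap B$. So $Y_e=(A\cup B^{(e)})\setminus S$ has density $q+\fl{eq'/p'}-\ell$. We claim that $Y_e$ has width at most $p+e-1$.

Suppose that $Y\subseteq Y_e$ is an antichain of size $p+e$. Since $A$ and $B^{(e)}$ have widths at most $p$ and $e$, the set $Y$ consists of $p$ consecutive elements of $A$ and $e$ consecutive elements of $B^{(e)}$. As $Y\cap A$ avoids $S$, after translating by a multiple of $n$ we may assume that it lies strictly between $a_0$ and $a_{h+p}$. Then $Y$ contains an element $\ge a_p$ and an element $\le a_h$. By \eqref{eq:cross1} and \eqref{eq:cross2}, it follows that $Y\cap B$ lies strictly between $b_0$ and $b_{(y+1)p'}$. Since $Y\cap B$ is consecutive in $B^{(e)}$ and avoids $S$, it lies strictly between $b_{mp'}$ and $b_{(m+1)p'}$ for some $0\le m\le y$. Adjoin $b_{mp'}$ if $m\ge1$, and $b_{p'}$ if $m=0$. We obtain $e+1$ elements of $B^{(e)}$ among $p'$ consecutive elements of $B$, contrary to Lemma~\ref{lem:thin}. This proves the claim.

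Finally, for $j\ge r$ put $e=\min(j+1-r,p')$ and
\[
X=F\cup Y_e\cup\bigcup_{r+p'<l\le j+1}C_l .
\]
Its width is at most $(r-p)+(p+e-1)+(j+1-r-e)=j$, and its density is at least $\fl{\mu[j+1]}-\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circ}]
Condition (i) implies (ii), since $\lambda[j]\le\alpha_j(G)\le\nu(G)[j]$.

To see that (ii) implies (iii), let $x$ be feasible in \eqref{eq:nu} and extend it periodically to $\Z$. Choose $s\colon\Z\to\mathbb{R}$ with $s(t)-s(t-1)=x_t$, and let $X=\{t\mid\fl{s(t)}>\fl{s(t-1)}\}$. Then $d(X)=\sum_vx_v$. Every antichain lies in an interval of $\Z$ that is itself an antichain. Such an interval maps injectively to a clique of $G$, so the sum of $x$ over it is at most $j$, and it contains at most $j$ elements of $X$. Lemma~\ref{lem:dominate} now gives $\nu(G)[j]\le\beta[j]$.

To see that (iii) implies (i), we show by induction on $d(V)$ that if $\lambda\preceq\beta(V)$ is an integer partition of $d(V)$, then $V$ splits into periodic chains of densities $\lambda_1,\lambda_2,\dots$. Take $S$ from Lemma~\ref{lem:peel} with $\ell=\lambda_1$. Since
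\[
\lambda_2+\dots+\lambda_{j+1}\le\min(\lambda[j],\ \lambda[j+1]-\ell),
\]
we have $(\lambda_2,\lambda_3,\dots)\preceq\beta(V\setminus S)$, and the induction hypothesis applies.
\end{proof}

\begin{corollary}\label{cor:helly}
A perfect proper Helly circular-arc graph has a dominant weight.
\end{corollary}

\begin{proof}
Use a proper Helly family of arcs. Every clique of the subgraph induced by $R_i$ lifts to an antichain in $R_i$, so it has at most $p_i$ vertices. By perfection, $R_i$ is a union of $p_i$ periodic chains. Consecutive elements of a chain in $R_i$ are at least $p_i$ places apart, so each of these chains has density at most $\fl{q_i/p_i}$. Hence $p_i$ divides $q_i$. Thus $\beta$ is an integer partition, and it is a dominant weight by Theorem~\ref{thm:circ}.
\end{proof}

\section{Chromatic symmetric functions of (claw, net)-free graphs}\label{sec:general}

\begin{theorem}\label{thm:reduce}
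Let $G$ be connected and (claw, net)-free with $\alpha(G)\ge4$. Then $G$ has a spanning subgraph $G'$ that is a proper Helly circular-arc graph and has the same weights as $G$. If $G$ is perfect, then so is $G'$.
\end{theorem}

The circular structure of (claw, net)-free graphs was studied by Brandst\"adt and Dragan \cite{BD} and, for $\alpha(G)\ge4$, by Nobili and Sassano \cite{NS}. Deleting edges inside a homogeneous pair of cliques is a standard device in coloring claw-free graphs \cite{CO,KR}. We use these ideas, and give full proofs of the statements we need.

\subsection{Structure of (claw, net)-free graphs}

In this subsection, $G$ is as in Theorem~\ref{thm:reduce}, and $T$ is an independent set of size four. We write $(u;v,w,z)$ for a claw with center $u$, and $(u,v,w;u',v',w')$ for a net with triangle $uvw$ and pendant edges $uu',vv',ww'$.

The \emph{load} of a vertex $t$ on a set $D$ is the number of neighbors of $t$ in $D$, plus $2$ if $t\in D$. No vertex has three neighbors in $T$, so
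\begin{equation}\label{eq:load}
\text{the loads on $D$ of the vertices of $T$ sum to at most $2|D|$.}
\end{equation}

Let $C=c_1c_2\cdots$ be a hole, and let $Z(C)$ be the set of vertices outside $C$ with no neighbor on $C$. An \emph{ear} of $C$ is a vertex outside $C$ whose neighbors on $C$ are exactly the two ends of an edge. Since $G$ is claw-free, the following hold.
\begin{itemize}
\item[(a)] A vertex outside $C$ that is adjacent to $c_i$ is also adjacent to $c_{i-1}$ or $c_{i+1}$. So ears have load $2$ on $C$, and all other vertices not in $Z(C)$ have load at least $3$.
\item[(b)] A vertex with neighbors both on $C$ and in $Z(C)$ is an ear. Two ears on the same edge are adjacent.
\item[(c)] If $|C|=4$ and $T\cap Z(C)=\varnothing$, then $T$ consists of one ear on each edge. This follows from (a), (b), and \eqref{eq:load}.
\end{itemize}

\begin{lemma}\label{lem:phca}
If every $4$-hole of $G$ is dominating, then $G$ is a proper Helly circular-arc graph.
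\end{lemma}

\begin{proof}
We exclude the graphs of Theorem~\ref{thm:phca} in turn.

\emph{The graphs $C_\ell^*$.} Suppose a hole $C$ is not dominating, so $|C|\ge5$. By connectivity and (b), some ear $y$, say on $c_2c_3$, has a neighbor $z\in Z(C)$. This gives the net $(y,c_2,c_3;z,c_1,c_4)$.

\emph{The wheel $W_5$}, with hole $C$ and center $w$. Since $C$ is dominating, (a) and \eqref{eq:load} show that $T$ contains two ears $t,t'$, and they lie on different edges by (b). No ear is adjacent to $w$: an ear $t$ on $c_1c_2$ would give the claw $(w;t,c_3,c_5)$. If the two edges share a vertex $c$, we get the claw $(c;t,t',w)$. Otherwise we may take them to be $c_1c_2$ and $c_3c_4$, and we get the net $(w,c_2,c_3;c_5,t,t')$.

\emph{The wheel $W_4$}, with hole $C$ and center $w$. By (c), $T=\{y_1,\dots,y_4\}$ with $y_i$ an ear on $c_ic_{i+1}$. To avoid a claw at $c_i$, the vertex $w$ must be adjacent to $y_{i-1}$ or $y_i$ for each $i$. As $w$ has at most two neighbors in $T$, we may assume that these are $y_1$ and $y_3$. We get the net $(w,c_1,c_2;y_3,y_4,y_2)$.

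\emph{The prism $\overline{C_6}$}, with triangles $uc_1c_2$, $vc_3c_4$ and further edges $uv$, $c_2c_3$, $c_1c_4$. Label $T$ as in the previous case. Applying (c) to the hole $uc_2c_3v$ shows that $y_1$ is an ear on $uc_2$ and $y_4$ is an ear on $uv$. Applying it to $uc_1c_4v$ shows that $y_2$ is an ear on $uv$. We get the claw $(u;y_1,y_2,y_4)$.

\emph{The sun}, with triangle $D=\{x_1,x_2,x_3\}$ and with $z_i$ adjacent to $x_j$ for $j\ne i$. Let $v$ be a vertex outside the sun with a neighbor in it. We show that $v$ has at least two neighbors in $D$. If $x_1$ is its only neighbor in $D$, then $v$ is adjacent to $z_2$ and $z_3$, to avoid claws at $x_1$. Then $x_1$ and the hole $vz_3x_2x_3z_2$ form a $W_5$. So suppose $v$ has no neighbor in $D$. If it is adjacent to $z_1$ only, we get the net $(z_1,x_2,x_3;v,z_3,z_2)$. If it is adjacent to $z_2$ and $z_3$ only, the hole $vz_2x_1z_3$ does not dominate $z_1$. If it is adjacent to all three, we get a claw.

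So we may assume that $v$ is adjacent to $x_1$ and $x_2$. If $v$ also had a neighbor $z$ outside the sun with no neighbor in the sun, then the neighbors of $v$ in the sun would form a clique, and we would get the net $(v,x_1,x_2;z,z_2,z_1)$. By connectivity the sun is therefore dominating. Hence every vertex has load at least $2$ on $D$, contradicting \eqref{eq:load}.
\end{proof}

\begin{lemma}\label{lem:ears}
A $4$-hole $C$ that is not dominating does not have ears on two consecutive edges.
\end{lemma}

\begin{proof}
Suppose that $y$ and $y'$ are ears on $c_1c_2$ and $c_2c_3$, and put $Z=Z(C)\ne\varnothing$. If $z\in Z$ is adjacent to $y$ but not to $y'$, we get either the claw $(y;z,y',c_1)$ or the net $(y,c_1,c_2;z,c_4,y')$, according to whether $y$ and $y'$ are adjacent. By symmetry, any two ears on consecutive edges have the same neighbors in $Z$. Every edge of $C$ is consecutive to $c_1c_2$ or $c_2c_3$, so all ears have the same set $Z_0$ of neighbors in $Z$. It is a clique, to avoid a claw at $y$.

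If $Z\ne Z_0$, then by (b) and connectivity some $z'\in Z\setminus Z_0$ has a neighbor $z\in Z_0$. We get either the claw $(z;z',y,y')$ or the net $(z,y,y';z',c_1,c_3)$. So $Z$ is a nonempty clique whose vertices are adjacent to all ears. If $T$ meets $Z$, then its other three vertices have load at least $3$ on $C$, contradicting \eqref{eq:load}. Otherwise $T$ consists of four ears with a common neighbor, which gives a claw.
\end{proof}

A vertex \emph{splits} a set if it has both a neighbor and a non-neighbor in it. Disjoint cliques $A,B$ form a \emph{homogeneous pair} if no vertex outside $A\cup B$ splits $A$ or $B$.

\begin{lemma}\label{lem:pair}
If $G$ has a $4$-hole that is not dominating, then it has a homogeneous pair $A,B$ such that $A\cup B$ contains a $4$-hole.
\end{lemma}

\begin{proof}
By connectivity and (b), the given hole $C$ has an ear $y$ with a neighbor $z\in Z(C)$. Fix $y$ and $z$. Call a $4$-hole $C'=aa'b'b$ \emph{anchored}, with \emph{top} $aa'$ and \emph{bottom} $bb'$, if $y$ is an ear on $aa'$ and $z\in Z(C')$. By Lemma~\ref{lem:ears}, an anchored hole has no ear on $ab$ or $a'b'$. Let $v$ be a vertex outside an anchored hole $aa'b'b$.

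Suppose $v$ is adjacent to $b$ but not to $b'$. Then $v$ is adjacent to $a$ by (a), and to $a'$ because it is not an ear. By (b), it is not adjacent to $z$. It is adjacent to $y$, to avoid the claw $(a';y,v,b')$. So $va'b'b$ is anchored, with top $va'$.

Suppose instead that $v$ is adjacent to $a$ but not to $a'$. In the same way, $v$ is adjacent to $b$ and $b'$ and not to $z$. It is not adjacent to $y$, to avoid the claw $(y;z,v,a')$. So $aa'b'v$ is anchored, with bottom $vb'$.

We now grow a family of anchored holes, starting from $C$. Let $A$ be the union of the tops and $B$ the union of the bottoms. We maintain that the top edges form a connected graph, that the bottom edges do too, and that $B$ is a clique. The set $A$ is always a clique disjoint from $B$, since it consists of neighbors of $y$ that are distinct from $z$ and not adjacent to $z$.

If some $v\notin A\cup B$ splits $B$, then by connectedness it splits a bottom edge, and the first case gives a new hole that adds $v$ to $A$. If no such vertex exists but some $v\notin A\cup B$ splits $A$, then $v$ splits a top edge. By the second case it has a neighbor in $B$, so it is adjacent to all of $B$, and the new hole adds $v$ to $B$. When the process stops, $A,B$ is a homogeneous pair.
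\end{proof}

\subsection{Reduction to proper circular-arc graphs}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
We use induction on the number of edges. By Lemmas~\ref{lem:phca} and~\ref{lem:pair}, we may assume that $G$ has a homogeneous pair $A,B$ containing a $4$-hole. This hole has two vertices in each clique. Choose a clique $K\subseteq A\cup B$ meeting both $A$ and $B$, of maximum size subject to this. Let $G_1$ be obtained from $G$ by deleting all edges between $A$ and $B$ that do not lie in $K$. At least one edge of the hole is deleted, and $G_1$ is connected.

\emph{The weights do not change.} The subgraphs induced on $A\cup B$ in $G$ and in $G_1$ have the same clique number. By K\H{o}nig's theorem, their bipartite complements have the same matching number. So if a coloring of $G_1$ uses $m$ colors on both $A$ and $B$, then $G$ has $m$ disjoint nonadjacent pairs in $A\times B$. Permute the colors within $A$ and within $B$ so that the shared colors fall on these pairs. Since $A,B$ is homogeneous, this gives a proper coloring of $G$ with the same weight. Conversely, every coloring of $G$ is a coloring of $G_1$. In particular $\alpha(G_1)=\alpha(G)$.

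\emph{No forbidden subgraph appears.} Let $F$ be a claw, a net, an odd hole, or the complement of an odd hole. We show that if $F$ is induced in $G_1$, then $G$ has an induced copy of $F$. No two vertices of $F$ have the same closed neighborhood. So $F$ has at most one vertex in each of $A\setminus K$, $A\cap K$, $B\cap K$, $B\setminus K$, and if it has two vertices in one of $A,B$, then it meets $K$ in the other.

Suppose $F$ does not meet all four sets. Then its part in $A\cup B$ either has at most one vertex in each clique, or is an induced path on three vertices. Each of these configurations occurs in the $4$-hole of $G$, with the same distribution between $A$ and $B$. Substituting it gives a copy of $F$ in $G$.

If $F$ meets all four sets, then it has an induced path $v_1v_2v_3v_4$ such that no other vertex of $F$ splits $\{v_1,v_2\}$. This is impossible. The claw has no such path. In the net, the third vertex of the triangle splits $\{v_1,v_2\}$. In an odd hole, the second neighbor of $v_1$ does, and in its complement, the second non-neighbor of $v_2$ does.

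Thus $G_1$ is (claw, net)-free, and it is perfect if $G$ is. Apply the induction hypothesis to $G_1$.
\end{proof}

\subsection{Main result for (claw, net)-free graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(2) For proper circular-arc graphs this is Theorem~\ref{thm:circ}. Otherwise take $G'$ from Theorem~\ref{thm:reduce}. Every clique of $G'$ is a clique of $G$, so $\nu(G)\preceq\nu(G')$. An integer partition $\lambda\preceq\nu(G)$ is therefore a weight of $G'$, and hence of $G$. Conversely, every weight of $G$ is dominated by $\nu(G)$.

(1) The conditions are clearly necessary. They are sufficient by Proposition~\ref{prop:three} if $\alpha(G)\le3$, and by (2) and the inequality $\alpha_j(G)\le\nu(G)[j]$ if $\alpha(G)\ge4$. They define a convex set, so $X_G(x_1,\dots,x_k)$ is SNP.

(3) Each component of $G$ has a dominant weight. This follows from Proposition~\ref{prop:perfect3} if its independence number is at most $3$, and from Theorem~\ref{thm:reduce} and Corollary~\ref{cor:helly} otherwise. The coordinatewise sum $\lambda$ of these weights is a dominant weight of $G$, so $\lambda[j]=\alpha_j(G)$. By Proposition~\ref{prop:nice}, the support is $\cP^{(k)}_\lambda\cap\Z^k$.
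\end{proof}

Neither the claw nor the sun has the lattice points of an integral permutahedron as its support. So part (3) is an exact criterion: a perfect net-free graph and all of its induced subgraphs satisfy the conclusion of Theorem~\ref{thm:MMS} if and only if the graph has no induced claw or sun.

\section{Further examples and questions}\label{sec:further}

\subsection{A claw-free counterexample to Monical's conjecture}

Label the sun as in the proof of Lemma~\ref{lem:phca}. For $a\ge1$ and $b,c\ge0$, let $G(a,b,c)$ be obtained by replacing $z_1,z_2,z_3,x_1,x_2,x_3$ by cliques of sizes $a,\,a,\,a+b,\,1+c,\,1,\,1+b$. Repeating arcs in Example~\ref{ex:sun}, with small shifts, shows that this is a proper circular-arc graph. It is (claw, net)-free, because the sun is, and neither the claw nor the net has two vertices with equal closed neighborhoods.

\begin{lemma}\label{lem:gadget}
The partitions $\lambda^+=(3^a,2^b,1^{c+3})$ and $\lambda^-=(3^{a-1},2^{b+3},1^c)$ are weights of $G(a,b,c)$, and every weight is dominated by one of them.
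\end{lemma}

\begin{proof}
The maximal independent sets are the copies of $\{z_1,z_2,z_3\}$ and of $\{x_i,z_i\}$. Taking $a$ or $a-1$ triples and then as many pairs $\{x_i,z_i\}$ as possible gives $\lambda^+$ and $\lambda^-$. A coloring with $a$ triples needs $b+c+3$ further colors for the copies of $x_1,x_2,x_3$. Any other coloring has at most $a-1$ triples, and it needs $a+b+c+2$ colors for the copies of $x_1,x_2,z_3$. Now use \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $H$ be the disjoint union of $H_1=G(1,2,2)$, $H_2=G(1,0,0)$, $H_3=G(5,0,0)$, $K_2$, and $K_6$. It has $12+6+18+2+6=44$ vertices. Vailaya proved that $X_G$ is $e$-positive for every proper circular-arc graph $G$ \cite[Theorem 21]{Vai}, so the product $X_H$ is $e$-positive. This is our only use of that result.

Using $\lambda^+$ on all three $H_i$, or $\lambda^-$ on all three, gives the weights
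\[
(11,8,7,6,5,3,2,2)\qquad\text{and}\qquad(9,9,8,6,5,4,3,0).
\]
Their midpoint is $(10,8.5,7.5,6,5,3.5,2.5,1)$. Average it with the vector obtained by exchanging coordinates $2,3$ and also $6,7$. This shows that
\[
\kappa=(10,8,8,6,5,3,3,1)
\]
lies in the Newton polytope of $X_H(x_1,\dots,x_8)$.

Suppose $\kappa$ is a weight. For $j=1,3,5,7$, the first $j$ colors cover $10,26,37,43$ vertices, of which at most $2,5,7,8$ lie in the two cliques. So they cover at least $8,21,30,35$ vertices of $H_1\cup H_2\cup H_3$. By Lemma~\ref{lem:gadget}, the contributions of each $H_i$ are bounded by one of its two rows in the following table.
\[
\begin{array}{c|ccc}
j=1,3,5,7& H_1& H_2& H_3\\ \hline
\lambda^+[j]&3,\ 7,\ 9,\ 11&3,\ 5,\ 6,\ 6&3,\ 9,\ 15,\ 17\\
\lambda^-[j]&2,\ 6,\ 10,\ 12&2,\ 6,\ 6,\ 6&3,\ 9,\ 14,\ 18
\end{array}
\]
If $H_1$ is bounded by $\lambda^-$, then $j=1$ rules out $\lambda^-$ for $H_2$, and $j=3$ rules out $\lambda^+$ for $H_2$. If $H_1$ is bounded by $\lambda^+$, then $j=5$ rules out $\lambda^-$ for $H_3$, and $j=7$ rules out $\lambda^+$ for $H_3$. So $\kappa$ is not a weight.

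For the last assertion, choose a copy of $z_1$ in each $H_i$ and a vertex of $K_2$, and join these four vertices by a matching to four vertices of $K_6$. The neighborhood in $H$ of each of these eight vertices is a clique, so the new graph is claw-free, and it is connected. In any coloring of $H$, the six colors on $K_6$ can be permuted greedily so that no new edge is monochromatic. Hence the two graphs have the same weights.
\end{proof}

The graph $H$ has independence number $11$. No claw-free example has independence number less than $6$.

\begin{proposition}\label{prop:five}
If $G$ is claw-free and $\alpha(G)\le5$, then $X_G(x_1,\dots,x_k)$ is SNP.
\end{proposition}

\begin{proof}
Let $\kappa$ be a sorted lattice point of the Newton polytope, with $j_m$ parts that are at least $m$. Then $\kappa$ is dominated by a convex combination, with positive coefficients, of sorted weights. Each of these weights $\lambda$ has $\lambda[j_5]=5j_5$ and $\lambda[j_1]=n$, since $\kappa$ attains these largest possible values. Choose one with $\lambda[j_3]\ge\kappa[j_3]$. If $\lambda[j_4]<\kappa[j_4]$, then $\lambda_{j_4}\le3$, which forces $\lambda[j_3]<\kappa[j_3]$. If $\lambda[j_2]<\kappa[j_2]$, then $\lambda_{j_2}\le1$, which forces $\lambda[j_1]<n$. So $\lambda[j_m]\ge\kappa[j_m]$ for every $m$, and $\kappa\preceq\lambda$ by concavity. Apply Proposition~\ref{prop:nice}.
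\end{proof}

It would be interesting to find the least independence number of a claw-free graph that is not SNP. We also do not know whether Monical's conjecture has a counterexample that is both claw-free and connected.

\subsection{Independence number three}

The bound $\alpha(G)\ge4$ in Theorem~\ref{thm:main}(2) cannot be lowered.

\begin{example}
The Schl\"afli graph has $27$ vertices, clique number $6$, and independence number $3$. Every vertex outside an independent triple is adjacent to exactly two of its members, so the graph is (claw, net)-free. The constant vector $j/6$ gives $\nu(G)[j]\ge9j/2$ for $j\le6$. Thus $(4,1^{23})\preceq\nu(G)$, although this partition is not a weight.
\end{example}

Theorem~\ref{thm:main}(1) still describes the support when $\alpha(G)=3$. We leave open whether it is then always the set of lattice points of some other rational permutahedron.

\subsection{Complexity}

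\begin{corollary}\label{cor:P}
Given a connected (claw, net)-free graph $G$ with $\alpha(G)\ne3$ and a vector $\gamma$, one can decide in polynomial time whether the coefficient of $\mathbf{x}^\gamma$ in $X_G$ is nonzero.
\end{corollary}

\begin{proof}
If $\alpha(G)\le2$, the weights are determined by the matching number of the complement of $G$. Otherwise compute $G'$ as in the proof of Theorem~\ref{thm:reduce}. Each round deletes at least one edge, and it requires only finding a $4$-hole that is not dominating, running the process of Lemma~\ref{lem:pair}, and solving bipartite matching problems to find $K$. Then find a family of arcs for $G'$ by Theorem~\ref{thm:phca}, compute its bounce partition $\beta$, and test whether the sorted vector $\gamma$ is a partition of $n$ dominated by $\beta$.
\end{proof}

\end{document}
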